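\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\onenorm[1]{\|#1\|_1}
\newcommand\twonorm[1]{\|#1\|_2}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\nv{\mathbf{n}}
\newcommand\wcal{\mathcal{W}}
\newcommand\nnz{\operatorname{\mathtt{nnz}}}
\newcommand\poly{\operatorname{poly}}
\newcommand\ent{\operatorname{ent}}

\title{On Optimal Coresets for Logistic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Munteanu, Schwiegelshohn, Sohler and Woodruff showed that logistic regression in $d$ dimensions has small $(1\pm\eps)$-coresets when a complexity measure $\mu$ of the data is bounded. Later work lowered the size to $O(\mu d\,\eps^{-2}\log^3(\mu d/\eps))$. We prove that $O(\mu d/\eps^2)$ reweighted input points always suffice. We also prove that this is optimal up to a constant factor whenever $d$ is at least a fixed positive power of $\mu/\eps$. The upper bound follows from a sparsification theorem for Minkowski sums of convex sets that need not be symmetric. Its construction is not known to run in polynomial time. As an efficient alternative, we show that one round of Lewis weight sampling gives a coreset of size $O(\mu d\,\eps^{-2}\log(\mu d))$ in input sparsity time.
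\end{abstract}

\section{Introduction}

When a data set is too large to be handed to an optimizer, one would like to replace it by a few weighted points on which every candidate solution has nearly the same cost. Such a summary is called a coreset. The basic question for any loss function is how many points a coreset needs.

For logistic regression, \citet{MSSW18} showed that almost no compression is possible in the worst case. They introduced a parameter $\mu$ that measures how close the two classes are to being separable. For $n$ points in $\R^d$, their main theorem gives a $(1\pm\eps)$-coreset of size
\[
O\Big(\frac{\mu^3d^3}{\eps^4}\log^2(\mu nd)\log^2 n\,(\log\log n)^4\Big).
\]
The best later bound that we know of is $O(\mu d\,\eps^{-2}\log^3(\mu d/\eps))$, due to \citet{MO24}.

\medskip\noindent\textbf{Our Contribution}
We determine the size of coresets for logistic regression up to a constant factor, unless the dimension is very small compared to $\mu/\eps$.

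$\bullet$ We begin with a lower bound (Theorem~\ref{thm:lower}). If $d\geq(\mu/\eps)^{\Omega(1)}$ and $\eps$ is below a constant, there are $\mu$-complex data sets from which every coreset must keep $\Omega(\mu d/\eps^2)$ points.

$\bullet$ We then give a new analysis of importance sampling (Theorem~\ref{thm:sampling}). A sample of $O(\mu d\,\eps^{-2}\log(\mu d/\delta))$ points, drawn according to a mixture of Lewis weights and the uniform distribution, is a coreset with probability $1-\delta$. This replaces three logarithmic factors by one, which does not depend on $\eps$. The running time is the same as in the main theorem of \citet{MSSW18}.

$\bullet$ Our main result (Theorem~\ref{thm:main}) is that every $\mu$-complex data set has a coreset of size $O(\mu d/\eps^2)$, matching the lower bound. The points are selected one at a time with the help of a potential function on convex bodies. We do not know how to make this selection in polynomial time. The underlying geometric statement (Theorem~\ref{thm:bodies}) also gives bounds without logarithmic factors for the hinge loss, for sums of arbitrary seminorms, and for cuts in balanced directed graphs.

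\medskip\noindent\textbf{Related Work}
Sensitivity sampling was applied to logistic regression by \citet{HCB16} and by \citet{MSSW18}. \citet{MMR21} obtained size $\tilde O(\mu^2d/\eps^2)$ from the $\ell_1$ Lewis weights of \citet{Lewis78}, \citet{Talagrand90} and \citet{CP15}. Our base algorithm uses their sampling distribution. \citet{WY23} gave online constructions. \citet{MO24} made the dependence on $\mu$ linear by a chaining analysis of $\ell_1$ and $\ell_2$ sensitivities. Regularized objectives behave differently and are treated by \citet{AMOP26}.

\citet{DDK24} proved separate lower bounds of $\tilde\Omega(d/\eps^2)$ and $\tilde\Omega(\mu d)$ for general data structures. Like them, we pass from the logistic loss to the ReLU loss by scaling. Directed cuts are a special case of the ReLU loss. For $\mu$-balanced directed graphs on $d$ vertices, \citet{CCPS21} constructed sparsifiers with $\tilde O(\mu d/\eps^2)$ arcs, and \citet{CLLTWZ24} showed that sketches need $\Omega(\mu d/\eps^2)$ bits when $d$ is at least of order $\mu/\eps^2$. Our hard instance is a multipartite analogue of the bipartite graphs used there. It counts points without a logarithmic loss and works in smaller dimension.

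The work closest to our upper bounds is by \citet{RR26}, who proved that $\ell_1$ sparsifiers with $O(d/\eps^2)$ rows exist, also without a polynomial time algorithm. See \citet{DK26} for related results on $L_p$ norms. From Reis and Rothvoss we take the idea of certifying an inclusion by the size of a Minkowski difference, together with their observation that its volume is convex in the length of a subtracted segment. Their argument concerns symmetric segments and proceeds by partial coloring. A reduction to a symmetric problem calls for accuracy $\eps/\mu$ and so costs a factor $\mu^2$. We therefore work with asymmetric sets directly. In place of volume we use the entropic barrier of \citet{BE15}, and in place of partial coloring we use a two-barrier scheme modeled on \citet{BSS12}. The main new step is a second order estimate for the entropic barrier (Lemma~\ref{lem:second}).

Proofs are collected in Appendix~\ref{app:proofs}, and other objectives are discussed in Appendix~\ref{app:other}.

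\section{Preliminaries and Problem Setting}
\label{sec:prelim}

We follow the notation of \citet{MSSW18}. Row $x_i$ of $X\in\R^{n\times d}$ is the $i$-th feature vector multiplied by the negative of its $\pm1$ label. The rows carry weights $w\in\R^n_{>0}$ with sum $\wcal$, and $D_w$ is the diagonal matrix of these weights. With $g(z)=\ln(1+e^z)$, the loss of $\beta\in\R^d$ is
\[
f_w(X\beta)=\sum\nolimits_{i=1}^n w_i\,g(x_i\beta).
\]
In running times, $\nnz(X)$ is the number of non-zero entries of $X$, which we take to be at least $n$.

\begin{definition}
A $(1\pm\eps)$-coreset of $X,w$ is a vector $u\in\R^n_{\geq0}$ such that
\[
\forall\beta\in\R^d\colon\quad |f_u(X\beta)-f_w(X\beta)|\leq\eps\, f_w(X\beta).
\]
Its size is the number of non-zero entries of $u$.
\end{definition}

Our coresets thus consist of input points. The original definition also allows other points. The upper bounds hold under either definition, while the lower bound is for the one above.

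\medskip\noindent\textbf{$\mu$-Complex Data Sets}
For a number or vector $v$, let $v^+$ and $v^-$ be its positive and negative parts.

\begin{definition}[\citealp{MSSW18}]
Let $\mu\geq1$. The data set $X$ weighted by $w$ is $\mu$-complex if $\onenorm{(D_wX\beta)^+}\leq\mu\onenorm{(D_wX\beta)^-}$ for all $\beta\in\R^d$.
\end{definition}

Both definitions depend on $X$ only through its column space, and they are unaffected by a common scaling of all weights. In the upper bounds we may therefore assume that $X$ has rank $d$ and that $\wcal=1$, and we may apply any invertible linear change of variables.

\medskip\noindent\textbf{From Losses to Convex Sets}
The support function of a non-empty compact convex set $S\subset\R^m$ is $h_S(z)=\max_{p\in S}\ip{p}{z}$. It is additive under Minkowski sums, and $S\subseteq S'$ holds if and only if $h_S\leq h_{S'}$. In particular, $0\in S$ means $h_S\geq0$. Let $\ent(a)=-a\ln a-(1-a)\ln(1-a)$. We represent the $i$-th point by
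\begin{equation}\label{eq:lift}
S_i=w_i\cdot\{(a x_i,\,b)\mid 0\leq a\leq1,\ |b|\leq\ent(a)\}\subset\R^{d+1}.
\end{equation}
This set is compact and convex, contains the origin, and lies in a two-dimensional subspace. We write $h_i=h_{S_i}$, $Z=\sum_iS_i$ and $H=h_Z=\sum_ih_i$. In this picture $\mu$ bounds the asymmetry of $Z$.

\begin{lemma}\label{lem:lift}
Let $X$ weighted by $w$ be $\mu$-complex with $\wcal=1$. Then $-Z\subseteq\mu Z$, and for all $\beta\in\R^d$ and $t\in\R$,
\[
h_i(\beta,1)=w_i\,g(x_i\beta)\qquad\text{and}\qquad \max\{\onenorm{D_wX\beta},|t|\}\leq2\mu H(\beta,t).
\]
\end{lemma}

It is therefore enough to find a sparse $y\in\R^n_{\geq0}$ with
\begin{equation}\label{eq:goal}
\Big|\sum\nolimits_i y_ih_i-H\Big|\leq\eps H,
\end{equation}
because $u_i=y_iw_i$ is then a $(1\pm\eps)$-coreset.

\medskip\noindent\textbf{Classical Tools}
We use the following facts.
\begin{itemize}
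\item[(F1)] If $F(p,t)\geq0$ is log-concave, then so is $t\mapsto\int F(p,t)\,dp$ \citep{Prekopa73}.
\item[(F2)] There is an absolute constant $B\geq1$ with the following property. If $\nu$ is a probability measure with a log-concave density, $Y\neq0$ is a linear function, and $v=B\int|Y|\,d\nu$, then $\int e^{|Y|/v}d\nu\leq2$. This is a standard form of Borell's lemma \citep[Appendix III]{MS86}.
\item[(F3)] A polynomial $Q$ of degree at most $r$ in independent uniform signs satisfies $\E Q^4\leq9^r(\E Q^2)^2$. This is Bonami's lemma \citep[Section 9.1]{ODonnell14}. By H\"older's inequality it implies $\E|Q|\geq3^{-r}(\E Q^2)^{1/2}$.
\item[(F4)] If $X$ has rank $d$, then after an invertible change of variables there are unit vectors $v_i$ and numbers $\tau_i\geq0$ with $w_ix_i=\tau_iv_i^\top$ and $\sum_i\tau_iv_iv_i^\top=I_d$ \citep{Lewis78}. The $\tau_i$ are the $\ell_1$ Lewis weights of $D_wX$, and they sum to $d$. They can be approximated within a constant factor by $O(\log\log n)$ approximate leverage score computations \citep{CP15}. With the sketches of \citet{CW13}, this takes time $O((\nnz(X)+\poly(d))\log n\log\log n)$ and fails with probability at most $n^{-c}$, for any constant $c$.
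\end{itemize}

\section{Lower Bounds}
\label{sec:lower}

The hard instance consists of about $\mu$ groups of $\Theta(d/\eps^2)$ points each, and one further point that makes the data $\mu$-complex. A query can switch off all groups but one, while the further point costs only about as much as a single group. A coreset must then approximate each group separately. An argument with random signs shows that this requires half of the points of the group.

\begin{theorem}\label{thm:lower}
For every integer $r\geq1$ there is a constant $c_r>0$ such that the following holds. Let $\mu\geq1$, $0<\eps\leq c_r$ and $\lfloor d/(2r+1)\rfloor^r\geq\max\{\mu,\eps^{-2}\}$. Then there is an unweighted $\mu$-complex data set in $\R^d$ for which every $(1\pm\eps)$-coreset has size at least $c_r\,\mu d/\eps^2$.
\end{theorem}

\section{Sampling via Convex Bodies}
\label{sec:upper}

We certify each of the two inequalities in \eqref{eq:goal} by a convex set $K$ whose support function is at most the slack of that inequality. If $0\in K$, then the slack is non-negative in all directions at once. When a weight changes, we update $K$ as follows.

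\begin{definition}
For compact convex sets $K,S\subset\R^m$ with $0\in S$, and for $t\in\R$, let
\[
K[t;S]=\begin{cases}K+tS&\text{if }t\geq0,\\ \{p\mid p+|t|S\subseteq K\}&\text{if }t<0.\end{cases}
\]
\end{definition}

The set $K[t;S]$ is compact, convex and monotone in $K$. If it is non-empty, then so is $K$, and
\begin{equation}\label{eq:support}
h_{K[t;S]}\leq h_K+t\,h_S .
\end{equation}
All polytopes below are full-dimensional. If $p$ lies in the relative interior of a facet of a polytope $K$, then $\nv(p)$ denotes the outer unit normal of that facet. Given $S$, we also fix a point $s(p)\in S$, depending only on the facet, with $\ip{\nv(p)}{s(p)}=h_S(\nv(p))$. Integrals over $\partial K$ are taken with respect to surface area.

The first lemma bounds the effect of an update by sliding each facet along $s(p)$. For $\rho=1$ it is a classical inequality on mixed volumes, cf.\ \citep{Schneider14}.

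\begin{lemma}\label{lem:prism}
Let $K\subset\R^m$ be a polytope, let $S\ni0$ be compact and convex, and let $\rho\colon\R^m\to[0,\infty)$ be continuous. Then for every $t\in\R$,
\[
\int_{K[t;S]}\rho\ \geq\ \int_K\rho+\int_{\partial K}h_S(\nv(p))\int_0^t\rho(p+a\,s(p))\,da\,dp .
\]
\end{lemma}

\medskip\noindent\textbf{Base Algorithm}
The base algorithm keeps each point independently. We analyze it by revealing the decisions one at a time and following the standard Gaussian measure $\gamma$ of the certificate. A convex set of measure above $1/2$ contains the origin. The next lemma provides a starting set of measure close to one.

\begin{lemma}\label{lem:mass}
Let $X$ weighted by $w$ be $\mu$-complex, of rank $d$, with $\wcal=1$. In the coordinates of (F4), all points of $S_i$ have Euclidean norm at most $\tau_i+w_i$, and $\gamma(6\lambda\mu Z)\geq1-3d\,e^{-\lambda^2/2}$ for every $\lambda\geq1$.
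\end{lemma}

A small random update with a positive drift loses almost no measure in expectation. The drift outweighs the second order terms, except far from the origin, where there is little mass.

\begin{lemma}\label{lem:gauss}
Let $K,S\subset\R^m$ be compact and convex. Suppose that $S$ contains the origin, lies in a two-dimensional subspace, and has only points of norm at most $r$. Let $\zeta$ be a random variable with finitely many values such that $\E\zeta=\xi\in(0,1]$, $|\zeta|\leq M$ and $\E\zeta^2\leq M$. If $\lambda\geq1$ and $rM\leq\xi/(2\lambda)$, then
\[
\E\,\gamma(K[\zeta;S])\geq\gamma(K)-C\,r\,\xi\,e^{-\lambda^2/8}
\]
for an absolute constant $C$.
\end{lemma}

The parameter $\mu$ enters only through the scaling in Lemma~\ref{lem:mass}. This is why the sample size is linear in $\mu$, apart from the logarithm.

\begin{theorem}\label{thm:sampling}
Let $X\in\R^{n\times d}$ weighted by $w\in\R^n_{>0}$ be $\mu$-complex, and let $\eps,\delta\in(0,1/2)$. Keep each point $i$ independently with probability
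\[
q_i\geq\min\Big\{1,\ \frac{C\mu\ln(\mu d/\delta)}{\eps^2}\Big(\tau_i+\frac{w_i}{\wcal}\Big)\Big\}
\]
and give it weight $w_i/q_i$, where $C$ is a sufficiently large absolute constant. With probability at least $1-\delta$ the result is a $(1\pm\eps)$-coreset. Consequently, a $(1\pm\eps)$-coreset of size $O(\mu d\,\eps^{-2}\log(\mu d/\delta))$ can be computed in time $O((\nnz(X)+\poly(d))\log n\log\log n)$ with probability at least $1-\delta-n^{-c}$, for any constant $c$.
\end{theorem}

This sampling distribution cannot avoid the logarithm in general. Suppose that $X$ consists of a large and equal number of copies of each of $\pm e_1,\ldots,\pm e_d$. Then $\mu=1$ and the distribution is uniform. A coreset must contain all $2d$ distinct vectors, and collecting them takes $\Omega(d\log d)$ samples.

\medskip\noindent\textbf{Adaptive Algorithm}
To remove the logarithm, we let the sampling distribution depend on the current certificates. For this we need a measure of how well a convex set surrounds the origin. Volume does not serve this purpose, since an asymmetric set can be large and still miss the origin. For compact convex $K\subset\R^m$ we use
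\[
\Phi(K)=\inf_{\theta\in\R^m}\ \ln\int_Ke^{\ip{\theta}{p}}\,dp .
\]
The number $-\Phi(K)$ is the entropic barrier of $K$ \citep{BE15} evaluated at the origin. Its basic properties are standard.

\begin{lemma}\label{lem:phi}
\begin{itemize}
\item[(a)] $\Phi(K)>-\infty$ if and only if the origin is interior to $K$. In that case the infimum is attained at some $\theta$, and $\rho_K(p)=e^{\ip{\theta}{p}-\Phi(K)}$ restricted to $K$ is a probability density with mean zero.
\item[(b)] $\Phi$ is monotone under inclusion, and $\Phi(cK)=\Phi(K)+m\ln c$ for $c>0$.
\item[(c)] $\Phi(\frac12K+\frac12K')\geq\frac12\Phi(K)+\frac12\Phi(K')$.
\end{itemize}
\end{lemma}

For a polytope $K$ with the origin in its interior and a compact convex set $S\ni0$, define the scores
\[
\ell_K(S)=\int_{\partial K}h_S(\nv(p))\,\rho_K(p)\,dp\qquad\text{and}\qquad\sigma_K(S)=\ell_K(S)+\ell_K(-S).
\]
Both are monotone, positively homogeneous and Minkowski additive in $S$, and $0\leq\ell_K\leq\sigma_K$. Since the facet normals span $\R^m$, we have $\sigma_K(S)>0$ unless $S=\{0\}$.

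\begin{lemma}\label{lem:second}
There are absolute constants $c_0,C_0>0$ with the following property. Let $K$ be a polytope with the origin in its interior, and let $S\ni0$ be compact and convex with $\sigma_K(S)\leq c_0$. Then, for either sign,
\[
\Phi(K[\pm1;S])\ \geq\ \Phi(K)\pm\ell_K(S)-C_0\,\ell_K(S)\,\sigma_K(S).
\]
\end{lemma}

The form of the error term matters. Summed over the data, $\sigma_K$ exceeds $\ell_K$ by a factor of at most $1+\mu$. An error of order $\sigma_K^2$ would lead to a factor $\mu^2$ in the size, whereas $\ell_K\sigma_K$ leads to $\mu$. By the concavity of $\Phi$, we can add one set and subtract another in the same step.

\begin{lemma}\label{lem:exchange}
Let $K$ be as in Lemma~\ref{lem:second}, and let $S,T\ni0$ be compact and convex with $\sigma_K(S),\sigma_K(T)\leq a\leq c_0/2$. Then there is a compact convex set $\tilde K$ with $h_{\tilde K}\leq h_K+h_S-h_T$ and
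\[
\Phi(\tilde K)\geq\Phi(K)+(1-2C_0a)\,\ell_K(S)-(1+2C_0a)\,\ell_K(T).
\]
\end{lemma}

The algorithm maintains a certificate $K$ for the lower inequality and a certificate $K'$ for the upper one. In each round it increases one weight $y_i$ by an amount inversely proportional to $\sigma_K(S_i)+\sigma_{K'}(S_i)$. It also advances a lower and an upper barrier, the upper one slightly faster. For a suitable $i$, the sum $\Phi(K)+\Phi(K')$ grows by $\Omega(\eps^2/\mu)$. After $O(\mu m/\eps^2)$ rounds the gap between the barriers must have doubled. This happens only after they have traveled so far that the gap is an $O(\eps)$ fraction of their position.

\begin{theorem}\label{thm:bodies}
Let $S_1,\ldots,S_n\subset\R^m$ be arbitrary compact convex sets containing the origin, and suppose that $Z=\sum_iS_i$ satisfies $-Z\subseteq\mu Z$ with $\mu\geq1$. For every $\eps\in(0,1)$ there is $y\in\R^n_{\geq0}$ with $O(\mu m/\eps^2)$ non-zero entries such that
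\[
(1-\eps)Z\subseteq\sum\nolimits_iy_iS_i\subseteq(1+\eps)Z .
\]
\end{theorem}

Applying this to the sets \eqref{eq:lift} gives our main theorem.

\begin{theorem}\label{thm:main}
Let $X\in\R^{n\times d}$ weighted by $w\in\R^n_{>0}$ be $\mu$-complex, and let $\eps\in(0,1)$. Then $X,w$ has a $(1\pm\eps)$-coreset for logistic regression of size $O(\mu d/\eps^2)$. The hidden constant is absolute.
\end{theorem}

\section{Conclusions}

The worst-case number of input points in a coreset for logistic regression on $\mu$-complex data is $\Theta(\mu d/\eps^2)$ once $d\geq(\mu/\eps)^{\Omega(1)}$ and $\eps$ is below a constant. The upper bound holds for all values of the parameters. Independent sampling comes within a factor $O(\log(\mu d))$ of it in input sparsity time. It remains open whether size $O(\mu d/\eps^2)$ can be reached in polynomial time. We have also not determined the optimal size in very low dimension, or when points outside the input are allowed.

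\clearpage
\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We have $g(z)=\max_{0\leq a\leq1}(az+\ent(a))$, with the maximum at $a=1/(1+e^{-z})$. Hence
\[
h_i(\beta,t)=w_i\max_{0\leq a\leq1}\big(a\,x_i\beta+|t|\ent(a)\big)
\]
equals $w_i|t|\,g(x_i\beta/|t|)$ for $t\neq0$, and $w_i(x_i\beta)^+$ for $t=0$. In particular $h_i(\beta,1)=w_ig(x_i\beta)$.

Since $g(z)=z^++\ln(1+e^{-|z|})$, we can write $H(\beta,t)=\onenorm{(D_wX\beta)^+}+R(\beta,t)$, where $R\geq0$ and $R(-\beta,-t)=R(\beta,t)$. The definition of $\mu$-complexity, applied to $-\beta$, gives $H(-\beta,-t)\leq\mu H(\beta,t)$. This is the inclusion $-Z\subseteq\mu Z$.

It follows that $2\mu H(\beta,t)\geq H(\beta,t)+H(-\beta,-t)$. The right-hand side is at least $\onenorm{D_wX\beta}$ because $R\geq0$. Choosing $a=1/2$ in every term shows that it is also at least $2|t|\ln2\geq|t|$.
\end{proof}

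\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=\lfloor d/(2r+1)\rfloor$, $C_r=4\cdot6^r(2r+1)$ and $t=\lfloor(2C_r\eps)^{-2}\rfloor$. We take $c_r\leq1/(2C_r)$, so that $t\geq1$. By the assumption on $d$ there are sets $\mathcal A,\mathcal B\subseteq[N]^r$ with $|\mathcal A|=\lfloor\mu\rfloor$ and $|\mathcal B|=t$. Let $I=\mathcal A\times\mathcal B\times[N]\subseteq[N]^{2r+1}$. For $i\in I$, let $x_i$ be the concatenation of the unit vectors $e_{i_1},\ldots,e_{i_{2r+1}}\in\R^N$, padded with zeros to length $d$. Add the row $x_0=-\mu^{-1}\sum_{i\in I}x_i$.

With $\lambda_0=\mu$ and $\lambda_i=1$ for $i\in I$ we have $\sum_i\lambda_ix_i=0$. Thus
\[
\onenorm{(X\beta)^+}\leq\sum\nolimits_i\lambda_i(x_i\beta)^+=\sum\nolimits_i\lambda_i(-x_i\beta)^+\leq\mu\onenorm{(X\beta)^-},
\]
so the data set is $\mu$-complex.

Let $u$ be a coreset and put $E_i=u_i-1$. Since $g(sz)/s\to z^+$ as $s\to\infty$, we have $|\sum_iE_i(x_i\beta)^+|\leq\eps\onenorm{(X\beta)^+}$ for all $\beta$. For $\beta=(-1,\ldots,-1)$ only $x_0$ contributes, so $|E_0|\leq\eps$. Hence for all $\beta$,
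\begin{equation}\label{eq:relu}
\Big|\sum\nolimits_{i\in I}E_i(x_i\beta)^+\Big|\leq2\eps\onenorm{(X\beta)^+}.
\end{equation}

Fix $a\in\mathcal A$. Consider a box $J=J_1\times\cdots\times J_{2r+1}\subseteq[N]^{2r+1}$ with $J_k=\{a_k\}$ for $k\leq r$. Let entry $j$ of block $k$ of $\beta$ be $\frac1{2r+1}-\mathbf 1[j\notin J_k]$. For $i\in I$ this gives $x_i\beta=1-|\{k\mid i_k\notin J_k\}|\geq-2r$. Therefore $(x_i\beta)^+=\mathbf 1[i\in J]$ and $(x_0\beta)^+\leq2r|I|/\mu\leq2rtN$. Since $|I\cap J|\leq tN$, inequality \eqref{eq:relu} yields
\begin{equation}\label{eq:box}
\Big|\sum\nolimits_{i\in I\cap J}E_i\Big|\leq2\eps(2r+1)\,tN .
\end{equation}

For $\omega\in\{-1,1\}^{r\times N}$ and $j\in[N]$ define
\[
Q_j(\omega)=\sum_{b\in\mathcal B}E_{(a,b,j)}\prod_{k=1}^r\omega_{k,b_k}.
\]
For each $k\leq r$, split the range of $b_k$ into two parts according to the sign $\omega_{k,b_k}$. Split the range of $j$ according to whether $Q_j(\omega)\geq0$. This writes $\sum_j|Q_j(\omega)|$ as a signed sum of $2^{r+1}$ box sums of the form \eqref{eq:box}. So for every $\omega$,
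\[
\sum\nolimits_j|Q_j(\omega)|\leq2^{r+2}(2r+1)\,\eps\,tN .
\]

Let $z_j\leq t$ be the number of $b\in\mathcal B$ with $u_{(a,b,j)}=0$. For uniformly random $\omega$ the monomials of $Q_j$ are orthonormal, so $\E Q_j^2\geq z_j$. By (F3), $\E|Q_j|\geq3^{-r}\sqrt{z_j}\geq3^{-r}z_j/\sqrt t$. We conclude that
\[
\sum\nolimits_jz_j\leq C_r\,\eps\sqrt t\cdot tN\leq tN/2 .
\]
This holds for every $a\in\mathcal A$. The size of $u$ is therefore at least $\lfloor\mu\rfloor tN/2\geq\mu d/(64(2r+1)C_r^2\eps^2)$, and we can take $c_r=1/(64(2r+1)C_r^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prism}]
Write $K=\{p\mid\ip{\nv_j}{p}\leq b_j\text{ for all }j\}$ with one inequality for each facet $F_j$, and let $s_j$ be the value of $s(\cdot)$ on $F_j$. Call $j$ active if $h_S(\nv_j)>0$. Only active facets contribute to the boundary integral. For active $j$, the map $(p,a)\mapsto p+as_j$ on $F_j\times\R$ is injective with Jacobian $h_S(\nv_j)$.

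Let $t>0$. For active $j$, let $P_j$ be the set of points $p+as_j$ with $p$ in the relative interior of $F_j$ and $0<a\leq t$. These points violate the $j$-th inequality. They lie in $K+tS$ because $S$ is convex and contains the origin. It remains to show that the $P_j$ are disjoint. Suppose that $p+as_j=p'+a's_k$ lies in $P_j\cap P_k$ with $j\neq k$, and by symmetry that $a\geq a'$. Since $p'$ is in the relative interior of $F_k$, it does not lie on $F_j$. Then
\[
b_j+a\,h_S(\nv_j)=\ip{\nv_j}{p'}+a'\ip{\nv_j}{s_k}<b_j+a'h_S(\nv_j),
\]
which is a contradiction.

Let $t<0$. Then $K[t;S]\subseteq K$, and it suffices to cover $K\setminus K[t;S]$ by the sets $F_j+[t,0]s_j$ with $j$ active. For $a\geq0$, the inclusion $q+aS\subseteq K$ is equivalent to
\begin{equation}\label{eq:inner}
\ip{\nv_j}{q}+a\,h_S(\nv_j)\leq b_j\quad\text{for all }j .
\end{equation}
Given $q\in K\setminus K[t;S]$, take the largest $a$ that satisfies \eqref{eq:inner}. Then $0\leq a<|t|$, and equality holds for some active $j$. Hence $q+as_j\in F_j$, as required.
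\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
The first claim follows from $\twonorm{w_ix_i}=\tau_i$ and $\ent\leq\ln2$.

Let $(G,G_0)$ be a standard Gaussian vector in $\R^d\times\R$. Write $\ip{v_i}{G}=c_i+e_i$, where $c_i$ is the point of $[-\lambda,\lambda]$ closest to $\ip{v_i}{G}$. With the standard normal density $\varphi$,
\[
\E e_i^2=2\int_0^\infty a^2\varphi(\lambda+a)\,da\leq e^{-\lambda^2/2}\cdot2\int_0^\infty a^2\varphi(a)\,da=e^{-\lambda^2/2}.
\]
By Markov's inequality and the Gaussian tail bound, both $\sum_i\tau_ie_i^2\leq1$ and $|G_0|\leq\lambda$ hold with probability at least $1-(d+2)e^{-\lambda^2/2}$. Assume that they do. By (F4) and the Cauchy--Schwarz inequality,
\[
\ip{G}{\beta}=\sum\nolimits_i\tau_i(c_i+e_i)\ip{v_i}{\beta}\leq\lambda\onenorm{D_wX\beta}+\twonorm{\beta}.
\]
Moreover $\twonorm{\beta}^2=\sum_i\tau_i\ip{v_i}{\beta}^2\leq\twonorm{\beta}\onenorm{D_wX\beta}$. Using Lemma~\ref{lem:lift}, we get for all $\beta$ and $t$
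\[
\ip{G}{\beta}+G_0t\leq2\lambda\onenorm{D_wX\beta}+\lambda|t|\leq6\lambda\mu H(\beta,t).
\]
This means that $(G,G_0)\in6\lambda\mu Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $V\supseteq S$ be a two-dimensional subspace. The operation $K\mapsto K[t;S]$ acts separately on each slice $K\cap(q+V)$, and $\gamma$ is a product measure on $V\times V^\perp$. By Fubini's theorem we may assume $m=2$. The claim is trivial if $K$ has empty interior. By monotonicity and approximation from inside, we may then assume that $K$ is a polygon.

Let $\rho$ be the standard Gaussian density in the plane, and let $\kappa=rM\leq1/2$. For $p$ in the relative interior of an edge, put $\chi_p(t)=\int_0^t\rho(p+a\,s(p))\,da$. Then $\chi_p(0)=0$ and $\chi_p'(0)=\rho(p)$. For $|t|\leq M$,
\[
|\chi_p''(t)|=|\ip{p+ts(p)}{s(p)}|\,\rho(p+ts(p))\leq r(\twonorm p+1)\,e^{\kappa\twonorm p}\rho(p).
\]
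Taylor's theorem and the assumptions on $\zeta$ give
\[
\E\chi_p(\zeta)\geq\rho(p)\Big(\xi-\frac\kappa2(\twonorm p+1)\,e^{\kappa\twonorm p}\Big).
\]
If $\twonorm p\leq\lambda$, the subtracted term is at most $\kappa\lambda e^{\kappa\lambda}\leq\frac\xi2e^{1/2}<\xi$, so $\E\chi_p(\zeta)\geq0$. If $\twonorm p>\lambda$, then
\[
\E\chi_p(\zeta)\geq-\xi(\twonorm p+1)e^{\twonorm p}\rho(p)\geq-C'\xi\,e^{-\twonorm p^2/4}\geq-C'\xi\,e^{-\lambda^2/8}e^{-\twonorm p^2/8}
\]
for an absolute constant $C'$. Since $0\leq h_S(\nv(p))\leq r$, Lemma~\ref{lem:prism} yields
\[
\E\,\gamma(K[\zeta;S])\geq\gamma(K)-C'r\,\xi\,e^{-\lambda^2/8}\int_{\partial K}e^{-\twonorm p^2/8}\,dp .
\]
The part of $\partial K$ in the centered disc of radius $j$ lies on the boundary of a convex subset of that disc, so its length is at most $2\pi j$. The last integral is therefore at most $\sum_{j\geq1}2\pi j\,e^{-(j-1)^2/8}$, which is an absolute constant.
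\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Assume that $X$ has rank $d$ and $\wcal=1$, and use the coordinates of (F4). Let $y_i=1/q_i$ if point $i$ is kept and $y_i=0$ otherwise. Set
\[
\xi=\eps/2,\qquad\lambda^2=(C/96)\ln(\mu d/\delta),\qquad\alpha=6\lambda\mu/\xi .
\]
Since $\mu d/\delta\geq2$, we have $\lambda\geq1$ for large $C$. Fix one of the two signs and let $\zeta_i=\xi\pm(y_i-1)$ for all $i$. Define
\[
K_0=\alpha\xi Z\qquad\text{and}\qquad K_i=K_{i-1}[\zeta_i;\alpha S_i]\quad\text{for }i\in[n].
\]
Note that $\zeta_i$ is independent of $K_{i-1}$.

If $q_i=1$, then $\zeta_i=\xi$ and $K_i\supseteq K_{i-1}$. Otherwise let $M_i=2/q_i$. We have $\E\zeta_i=\xi$, $|\zeta_i|\leq M_i$ and $\E\zeta_i^2=\xi^2+1/q_i-1\leq M_i$. By Lemma~\ref{lem:mass}, the points of $\alpha S_i$ have norm at most $r_i=\alpha(\tau_i+w_i)$. The assumption on $q_i$ reads $q_i\geq24\lambda^2\mu\,\xi^{-2}(\tau_i+w_i)$, which is equivalent to $r_iM_i\leq\xi/(2\lambda)$. So Lemma~\ref{lem:gauss} applies conditionally on $K_{i-1}$.

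We sum the losses over $i$, using $\xi\sum_ir_i\leq6\lambda\mu(d+1)$, and bound $\gamma(K_0)$ by Lemma~\ref{lem:mass}. For a sufficiently large $C$ this gives
\[
\E[1-\gamma(K_n)]\leq3d\,e^{-\lambda^2/2}+O\big(\lambda\mu d\,e^{-\lambda^2/8}\big)\leq\delta/4 .
\]
By Markov's inequality, $\gamma(K_n)>1/2$ with probability at least $1-\delta/2$. In that case $0\in K_n$, since otherwise $K_n$ would lie in a halfspace of measure $1/2$. Applying \eqref{eq:support} $n$ times, we obtain
\[
0\leq h_{K_n}\leq\alpha\Big(\xi H+\sum\nolimits_i\zeta_ih_i\Big)=\alpha\Big(\eps H\pm\Big(\sum\nolimits_iy_ih_i-H\Big)\Big).
\]
A union bound over the two signs shows that \eqref{eq:goal} holds with probability at least $1-\delta$.

For the algorithm, compute by (F4) upper estimates of the $\tau_i$ that are tight up to a constant factor. Use them to define the $q_i$, with $\delta/2$ in place of $\delta$. The expected size is at most some $k\in O(\mu d\,\eps^{-2}\log(\mu d/\delta))$ with $k\geq3\ln(2/\delta)$. By the Chernoff bound, the size exceeds $2k$ with probability at most $e^{-k/3}\leq\delta/2$. The computation of the Lewis weights dominates the running time.
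\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
(a) If the origin is not interior to $K$, there is $\theta\neq0$ with $\ip{\theta}{p}\leq0$ on $K$. Then $\int_Ke^{t\ip{\theta}{p}}dp\to0$ as $t\to\infty$. If $K$ contains a ball around the origin, then $\int_Ke^{\ip{\theta}{p}}dp\to\infty$ as $\twonorm\theta\to\infty$, so a minimizer exists. The gradient vanishes there, which says that $\int_Kp\,\rho_K(p)\,dp=0$.

(b) Monotonicity is clear. For the scaling, substitute $p=cp'$ and $\theta'=c\theta$.

(c) We may assume that $K$ and $K'$ are non-empty. The set $\{(p,t)\mid0\leq t\leq1,\ p\in(1-t)K+tK'\}$ is convex. By (F1), the function $t\mapsto\ln\int_{(1-t)K+tK'}e^{\ip{\theta}{p}}dp$ is concave for each $\theta$. Its value at $t=1/2$ is thus at least $\frac12\Phi(K)+\frac12\Phi(K')$. Now take the infimum over $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $B$ be the constant of (F2) and set $c_0=1/(1600B^2)$. Abbreviate $\ell=\ell_K(S)$, $\sigma=\sigma_K(S)$ and $\rho=\rho_K$, and let $\theta$ be the minimizer that defines $\rho$. We may assume $S\neq\{0\}$, so that $\sigma>0$. Let $\nu$ be the probability measure on $K$ with density $\rho$. It is log-concave and has mean zero. Let $\pi$ be the measure on $\partial K$ with density $h_S(\nv(p))\rho(p)$. Its total mass is $\ell$.

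Fix $\eta\neq0$, and let $Y(p)=\ip{\eta}{p}$ and $v=B\int|Y|\,d\nu$. By Jensen's inequality and (F2),
\begin{equation}\label{eq:borell}
1\leq\int e^{\pm Y/v}\,d\nu\leq2 .
\end{equation}
We will bound $\int_{K[\pm1;S]}e^Y\rho$ from below, uniformly in $\eta$.

\emph{Step 1: the density varies little along $S$.}
For all $\theta',s\in\R^m$, the divergence theorem gives
\begin{equation}\label{eq:div}
\ip{\theta'}{s}\int_Ke^{\ip{\theta'}{p}}\,dp=\int_{\partial K}\ip{\nv(p)}{s}\,e^{\ip{\theta'}{p}}\,dp .
\end{equation}
For $s\in S$ we have $-h_{-S}(\nv)\leq\ip{\nv}{s}\leq h_S(\nv)$. Taking $\theta'=\theta$ shows that
\begin{equation}\label{eq:tilt}
|\ip{\theta}{s}|\leq\sigma\quad\text{for all }s\in S .
\end{equation}

\emph{Step 2: an exponential moment on the boundary.}
We claim that
\begin{equation}\label{eq:moment}
\int e^{\pm Y/v}\,d\pi\leq23\sigma .
\end{equation}
It suffices to treat the plus sign, since we can replace $\eta$ by $-\eta$. For $t\geq0$ let $Q(t)=\int_{K[-t;S]}e^{Y/v}\rho$. By \eqref{eq:inner}, the pairs $(p,t)$ with $t\geq0$ and $p\in K[-t;S]$ form a convex set. So $Q$ is log-concave by (F1). Also by \eqref{eq:inner}, the set $K[-t;S]$ arises from $K$ by moving each facet $F_j$ inward by $t\,h_S(\nv_j)$. Up to a set of volume $O(t^2)$ as $t\to0$, the removed region is a disjoint union of right prisms of these heights over the facets. Hence the right derivative of $Q$ at zero is $Q'(0)=-\int e^{Y/v}d\pi$.

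Let $T=1/(4\sigma)$. Lemma~\ref{lem:prism} and \eqref{eq:tilt} give
\[
\nu(K[-T;S])\geq1-T\ell\,e^{T\sigma}\geq1-e^{1/4}/4\geq1/2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:borell}, we get $1/4\leq Q(T)\int e^{-Y/v}d\nu\leq2Q(T)$. Thus $Q(T)\geq1/8$, while $Q(0)\leq2$. The concavity of $\ln Q$ now implies
\[
-Q'(0)\leq\frac{Q(0)}T\ln\frac{Q(0)}{Q(T)}\leq8\sigma\ln16\leq23\sigma ,
\]
which proves \eqref{eq:moment}.

\emph{Step 3: moments of $Y$ on the shifted facets.}
Since $z^2\leq e^z+e^{-z}$, inequality \eqref{eq:moment} gives $\int Y^2d\pi\leq46v^2\sigma$. Next, apply \eqref{eq:div} with $\theta'=\theta\pm\eta/v$ and $s\in S$ to get
\[
\ip{\theta\pm\eta/v}{s}\int e^{\pm Y/v}\,d\nu\leq\int e^{\pm Y/v}\,d\pi\leq23\sigma .
\]
Together with \eqref{eq:borell} and \eqref{eq:tilt}, this shows that $|Y(s)|\leq24v\sigma$ for all $s\in S$. For $|a|\leq1$ and $p\in\partial K$, write $p_a=p+a\,s(p)$. Using $\ell\leq\sigma\leq1/12$, and then the Cauchy--Schwarz inequality, we find
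\begin{equation}\label{eq:shifted}
\int Y(p_a)^2\,d\pi\leq92v^2\sigma+1152v^2\sigma^2\ell\leq100v^2\sigma,\qquad\int|Y(p_a)|\,d\pi\leq10v\sqrt{\ell\sigma}.
\end{equation}

\emph{Step 4: conclusion.}
Let $\psi(z)=((1+z/2)^+)^2$. For all real $z$,
\[
0\leq\psi(z)\leq e^z,\qquad\psi(z)\geq1+z+(z^+)^2/4,\qquad|\psi(z)-1|\leq|z|+z^2/4 .
\]
As $Y$ has mean zero under $\nu$, we have $\int Y^+d\nu=v/(2B)$. Therefore $\int\psi(Y)\,d\nu\geq1+v^2/(16B^2)$.

By \eqref{eq:tilt}, the ratio $\rho(p_a)/\rho(p)$ differs from $1$ by at most $2\sigma\leq1$. It follows that
\[
\Big|\psi(Y(p_a))\frac{\rho(p_a)}{\rho(p)}-1\Big|\leq2\sigma+2|Y(p_a)|+\frac{Y(p_a)^2}2 .
\]
We integrate this against $\pi$ and use \eqref{eq:shifted}. For all $|a|\leq1$ we obtain
\[
\Big|\int_{\partial K}h_S(\nv(p))\,\psi(Y(p_a))\,\rho(p_a)\,dp-\ell\Big|\leq2\ell\sigma+20v\sqrt{\ell\sigma}+50v^2\sigma .
\]
Lemma~\ref{lem:prism}, applied to the function $\psi(Y)\rho$ with $t=\pm1$, now yields
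\[
\int_{K[\pm1;S]}e^Y\rho\ \geq\int_{K[\pm1;S]}\psi(Y)\rho\ \geq\ 1+\frac{v^2}{16B^2}\pm\ell-2\ell\sigma-20v\sqrt{\ell\sigma}-50v^2\sigma .
\]
By the choice of $c_0$ we have $50v^2\sigma\leq v^2/(32B^2)$. By the inequality of arithmetic and geometric means, $20v\sqrt{\ell\sigma}\leq v^2/(32B^2)+3200B^2\ell\sigma$. The terms involving $v$ cancel, and with $C_1=3202B^2$ we are left with
\[
\int_{K[\pm1;S]}e^{\ip{\theta+\eta}{p}-\Phi(K)}\,dp\ \geq\ 1\pm\ell-C_1\ell\sigma .
\]
By continuity this also holds for $\eta=0$. The number $x=\pm\ell-C_1\ell\sigma$ satisfies $|x|\leq4\ell\leq1/2$, so $\ln(1+x)\geq x-x^2\geq x-16\ell\sigma$. Taking logarithms and the infimum over $\eta$ proves the lemma with $C_0=C_1+16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Lemma~\ref{lem:second} applies to $2S$ and $2T$ and gives
\begin{align*}
\Phi(K[1;2S])&\geq\Phi(K)+2(1-2C_0a)\,\ell_K(S),\\
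\Phi(K[-1;2T])&\geq\Phi(K)-2(1+2C_0a)\,\ell_K(T).
\end{align*}
In particular both sets are non-empty. Let $\tilde K=\frac12K[1;2S]+\frac12K[-1;2T]$. The two claims follow from \eqref{eq:support} and Lemma~\ref{lem:phi}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
Write $h_i=h_{S_i}$ and $H=h_Z$. Discard all sets equal to $\{0\}$, and assume that some set remains. Every $S_i$ is contained in $Z$, so we may restrict to the span of $Z$ and assume that it is $\R^m$. Then $(1+\mu)H(z)\geq H(z)+H(-z)>0$ for $z\neq0$. So the origin is interior to $Z$. Set
\[
\xi=\eps/2,\qquad\alpha=\xi\cdot\min\{c_0/4,\ 1/(24C_0)\},\qquad\kappa=4C_0\alpha\leq\xi/6 .
\]

We maintain a vector $y\in\R^n_{\geq0}$, a number $\Delta\geq0$, and polytopes $K,K'$ with the origin in their interiors, such that
\begin{equation}\label{eq:invariant}
h_K\leq H+\sum\nolimits_iy_ih_i-(1-\xi)\Delta H,\qquad h_{K'}\leq H-\sum\nolimits_iy_ih_i+(1+\xi)\Delta H .
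\end{equation}
Initially $y=0$ and $\Delta=0$, and $K=K'$ is a polytope with $\frac12Z\subseteq K\subseteq Z$.

\emph{One round.}
Let $r_i=\sigma_K(S_i)+\sigma_{K'}(S_i)>0$, $L=\ell_K(Z)$ and $L'=\ell_{K'}(Z)$. By additivity and $-Z\subseteq\mu Z$,
\begin{equation}\label{eq:total}
R:=\sum\nolimits_ir_i=\sigma_K(Z)+\sigma_{K'}(Z)\leq2\mu(L+L').
\end{equation}
Suppose that we increase $y_i$ by $\alpha/r_i$ for one index $i$, and increase $\Delta$ by $\alpha/R$. Apply Lemma~\ref{lem:exchange}
\[
\text{to $K$ with }(S,T)=\Big(\frac\alpha{r_i}S_i,\ \frac{(1-\xi)\alpha}RZ\Big)\quad\text{and to $K'$ with }(S,T)=\Big(\frac{(1+\xi)\alpha}RZ,\ \frac\alpha{r_i}S_i\Big).
\]
Its hypothesis holds in both cases with $a=2\alpha$. The resulting sets $\tilde K_i$ and $\tilde K_i'$ satisfy \eqref{eq:invariant} for the new $y$ and $\Delta$.

If $i$ is drawn with probability $r_i/R$, then $\frac\alpha{r_i}\ell_K(S_i)$ has expectation $\alpha L/R$, and $\frac\alpha{r_i}\ell_{K'}(S_i)$ has expectation $\alpha L'/R$. Hence
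\begin{align*}
\E\big[\Phi(\tilde K_i)&+\Phi(\tilde K_i')\big]-\Phi(K)-\Phi(K')\\
&\geq\frac{\alpha L}R\big((1-\kappa)-(1+\kappa)(1-\xi)\big)+\frac{\alpha L'}R\big((1-\kappa)(1+\xi)-(1+\kappa)\big)\\
&\geq\frac{\alpha(L+L')}R(\xi-3\kappa)\ \geq\ \frac{\alpha\xi}{4\mu},
\end{align*}
where the last step uses \eqref{eq:total}. Choose an index $i$ whose gain is at least this large. By Lemma~\ref{lem:phi}(a), the origin is interior to $\tilde K_i$ and $\tilde K_i'$. So for every $c\in(0,1)$ there is a polytope between $c\tilde K_i$ and $\tilde K_i$, and likewise for $\tilde K_i'$. We take these as the new $K$ and $K'$. They still satisfy \eqref{eq:invariant}. By Lemma~\ref{lem:phi}(b), if $c$ is close enough to $1$, the round increases $\Phi(K)+\Phi(K')$ by at least $\alpha\xi/(8\mu)$.

\emph{Termination.}
Run $k=\lceil32\mu m/(\alpha\xi)\rceil\in O(\mu m/\eps^2)$ rounds. Then $y$ has at most $k$ non-zero entries, and
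\[
\Phi(K)+\Phi(K')\geq2\Phi(Z)-2m\ln2+4m\geq2\Phi(Z)+2m\ln2 .
\]
On the other hand, adding the two inequalities in \eqref{eq:invariant} gives $\frac12K+\frac12K'\subseteq(1+\xi\Delta)Z$. By Lemma~\ref{lem:phi}(b) and (c),
\[
\Phi(K)+\Phi(K')\leq2\Phi(Z)+2m\ln(1+\xi\Delta).
\]
Thus $\Delta\geq1/\xi$. Finally, $h_K$ and $h_{K'}$ are non-negative, so \eqref{eq:invariant} implies
\[
\Big|\sum\nolimits_i\frac{y_i}\Delta h_i-H\Big|\leq\Big(\xi+\frac1\Delta\Big)H\leq\eps H .
\]
The vector $y/\Delta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the weights so that $\wcal=1$. By Lemma~\ref{lem:lift}, the sets \eqref{eq:lift} satisfy the hypothesis of Theorem~\ref{thm:bodies} with $m=d+1$. We obtain a vector $y$ with $O(\mu d/\eps^2)$ non-zero entries that satisfies \eqref{eq:goal}. Evaluating \eqref{eq:goal} at $(\beta,1)$ shows that $u_i=y_iw_i$ is a $(1\pm\eps)$-coreset.
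\end{proof}

\section{Discussion of other objectives}
\label{app:other}

Theorem~\ref{thm:bodies} applies to any sum $H$ of non-negative support functions with $H(-z)\leq\mu H(z)$ for all $z$. We check this condition in three further cases.

\medskip\noindent\textbf{Hinge Loss}
Let $X,w$ be $\mu$-complex with $\wcal=1$, and let $S_i$ be $w_i$ times the convex hull of $0$, $(x_i,1)$ and $(x_i,-1)$. Then $h_i(\beta,t)=w_i(x_i\beta+|t|)^+$. Put $P=\onenorm{(D_wX\beta)^+}$ and $N=\onenorm{(D_wX\beta)^-}\leq\mu P$. We have $H(\beta,t)\geq\max\{P,|t|-N\}$, and so
\[
H(-\beta,-t)\leq N+|t|\leq2N+H(\beta,t)\leq(2\mu+1)H(\beta,t).
\]
The hinge loss $\sum_iw_i(1+x_i\beta)^+$ therefore has coresets of size $O(\mu d/\eps^2)$. Setting $t=0$ gives the same for the ReLU loss. The proof of Theorem~\ref{thm:lower} applies to both losses without change.

\medskip\noindent\textbf{Sums of Seminorms}
A seminorm on $\R^m$ is the support function of a symmetric compact convex set, so the condition holds with $\mu=1$. Every finite sum of seminorms is thus approximated within $1\pm\eps$ by $O(m/\eps^2)$ reweighted terms. The bound of \citet{JLLS23} for this problem has additional polylogarithmic factors, but comes with an efficient algorithm.

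\medskip\noindent\textbf{Balanced Directed Graphs}
A weighted directed graph on the vertex set $[m]$ is $\mu$-balanced if the weight entering any vertex set is at most $\mu$ times the weight leaving it. Represent an arc $(a,b)$ of weight $w_{ab}$ by the segment from $0$ to $w_{ab}(e_a-e_b)$. Then $H(z)=\sum w_{ab}(z_a-z_b)^+$ is the integral over $t$ of the weight leaving $\{a\mid z_a>t\}$, and $H(-z)$ is the integral of the weight entering it. Hence $H(-z)\leq\mu H(z)$, and $O(\mu m/\eps^2)$ reweighted arcs preserve all directed cuts within $1\pm\eps$. As an existence statement, this removes the logarithmic factors from the bound of \citet{CCPS21}.

\end{document}
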